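\documentclass[preprint]{elsarticle}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{framed}
\usepackage{tikz}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{claim}[thm]{Claim}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\newtheorem{remark}[thm]{Remark}

\newcommand{\NC}{\mathrm{NCPath}}
\newcommand{\PNC}{\mathrm{PNCPath}}
\newcommand{\wt}{\mathrm{wt}}
\newcommand{\rect}{\mathrm{rect}}

\begin{document}

\begin{frontmatter}
\title{Interlacing networks revisited: strands, sink swapping, and the octahedron recurrence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Farber, Hopkins, and Trongsiriwat constructed a weight-preserving involution on pairs of tuples of noncrossing paths in a planar network with a bottleneck. We give a short, self-contained proof of their theorem. Superimposing the two tuples and cutting each shared vertex in two produces a system of disjoint strands, and our involution exchanges the colors on the strands that join two sinks. The bottlenecks enter only through two counting arguments, so the two technical hypotheses of the original theorem can be dropped. The three-term relations for interlacing networks and the octahedron recurrence for birational RSK follow.
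\end{abstract}
\end{frontmatter}

\section{Introduction}

The Robinson--Schensted--Knuth (RSK) correspondence turns a matrix of nonnegative integers into two semistandard tableaux of a common shape~$\lambda$. By an extension of Greene's theorem~\cite{greene}, $\lambda_1+\cdots+\lambda_k$ is the largest sum of entries that $k$ noncrossing lattice paths through the matrix can collect. Birational RSK~\cite{kirillov,noumi} replaces this maximum of sums by a sum of products. Danilov and Koshevoy~\cite{dk} showed with determinants that these path sums, once normalized, satisfy the octahedron recurrence.

To explain this bijectively, Farber, Hopkins, and Trongsiriwat~\cite{fht} studied planar networks carrying $k-1$ noncrossing red paths and $k$ noncrossing blue paths. Their main result~\cite[Theorem~3.2]{fht} says that, if the network has a bottleneck of size $k$, then there is a weight-preserving involution that changes the color of every sink but one. The exceptional sink has equally many red and blue sinks before it, and a second bottleneck forces it to be the first or the last. Their involution is computed by an algorithm that starts from the least maximum-size antichain in a poset of intersection points. Its verification takes seven claims and two lemmas. They also derive the resulting three-term identity from the Pl\"ucker relations, but that argument does not produce an involution. We know of no other proof of the full theorem.

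Here we prove the theorem with no poset, no algorithm, and no induction. The superimposed paths fall apart into strands, each of which can be recolored independently. A red strand from a source to a sink could be recolored to give $k+1$ noncrossing blue paths, which the bottleneck forbids. It follows that exactly one strand joins a source to a sink. The remaining sinks are joined in pairs, and we recolor the strands joining them.

Recoloring along strands is a known device. It was used for Schur functions by Goulden~\cite{goulden} and by Fulmek and Kleber~\cite{fk}, and for planar networks by Rhoades and Skandera~\cite{rs}, by Cardon and Nielsen~\cite{cn}, and by Danilov, Karzanov, and Koshevoy~\cite{dkk}. Musiker and Roby~\cite{mr} use a related bijection for birational rowmotion. The authors of~\cite{fht} themselves note that their algorithm resembles the one in~\cite{fk}. What we add is the observation that the bottlenecks constrain the strands so tightly that this device alone gives the whole theorem.

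In \S\ref{sec:networks} we fix notation. In \S\ref{sec:swap} we prove the theorem and its two corollaries, using no outside result except the Jordan curve theorem. In \S\ref{sec:octa}, which is not needed for the main proof, we recover the octahedron recurrence.

\section{Bottlenecked networks: definitions and notation} \label{sec:networks}

We keep the notation of~\cite{fht}. Write $[a,b]:=\{a,a+1,\ldots,b\}$ and $[b]:=[1,b]$. Fix $k\geq 2$, and for $K\subseteq[2k-1]$ put $\overline{K}:=[2k-1]\setminus K$.

A \emph{network} is a finite acyclic directed graph $G$ with positive edge weights, embedded in a disc, together with \emph{sources} $s_i$ and \emph{sinks} $t_j$ that lie on the boundary in the clockwise order $s_1,\ldots,s_{2k-1},t_{2k-1},\ldots,t_1$. These \emph{terminals} need not be distinct vertices. Paths in $G$ are directed, and they are \emph{noncrossing} if they are pairwise vertex-disjoint. The weight of a collection of paths is the product of the weights of its edges, taken with multiplicity.

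For $I=\{i_1<\cdots<i_m\}$ and $J=\{j_1<\cdots<j_m\}$, let $\NC(I,J)$ be the set of noncrossing tuples whose $l$th path runs from $s_{i_l}$ to $t_{j_l}$. A \emph{pattern} is a pair $(I,J)$ of $(k-1)$-subsets of $[2k-1]$. For a pattern we set
\[ \PNC(I,J):=\NC(I,J)\times\NC(\overline{I},\overline{J}), \]
and we let $\wt(I,J)$ be the total weight of this set. In a pair $(R,B)\in\PNC(I,J)$ the $k-1$ paths of $R$ and their terminals are \emph{red}, and the $k$ paths of $B$ and their terminals are \emph{blue}. The union of these sets over all patterns is $\PNC(G)$. We treat it as a disjoint union; Remark~\ref{rem:repeat} shows that this makes no difference.

In~\cite{fht}, $G$ is called \emph{$k$-bottlenecked} if some set $N$ of at most $k$ vertices meets every path from a source to a sink. It is called \emph{interlacing} if moreover some set $N_T$ of at most $k-1$ vertices meets every path from a source to one of $t_2,\ldots,t_{2k-2}$. Both sets are also required to be ``non-returning'', and $N_T$ to be ``sink-branching''. We will not use these extra requirements. We need only the following two conditions:
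\begin{enumerate}
\item[(B1)] there are no $k+1$ noncrossing paths from sources to sinks;
\item[(B2)] there are no $k$ noncrossing paths from sources to $\{t_2,\ldots,t_{2k-2}\}$.
\end{enumerate}
Noncrossing paths meet a vertex set in distinct vertices. So a $k$-bottlenecked network satisfies (B1), and an interlacing network satisfies both conditions.

\section{The strand-flipping involution} \label{sec:swap}

\begin{definition}[\cite{fht}]
Let $J,J'$ be $(k-1)$-subsets of $[2k-1]$. If they are disjoint, then $J'$ is a \emph{swap} of $J$, and the one index $j^*$ outside $J\cup J'$ is the \emph{pivot}. The swap is \emph{balanced} if $|J\cap[j^*]|=|J'\cap[j^*]|$, and it is an \emph{end swap} if $j^*\in\{1,2k-1\}$. We write $\mathrm{bswap}(J)$ and $\mathrm{eswap}(J)$ for the sets of balanced swaps and end swaps of $J$.
\end{definition}

The next three statements are Theorem~3.2 and Corollaries~3.3 and~3.4 of~\cite{fht}, with their hypotheses weakened to (B1) and (B2).

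\begin{thm} \label{thm:main}
If $G$ satisfies \textup{(B1)}, then $\PNC(G)$ has a weight-preserving involution $\tau$ such that, for every pattern $(I,J)$,
\[ \tau(\PNC(I,J))\subseteq\bigcup_{J'\in\mathrm{bswap}(J)}\PNC(I,J'). \]
If $G$ also satisfies \textup{(B2)}, then for every pattern $(I,J)$,
\[ \tau(\PNC(I,J))\subseteq\bigcup_{J'\in\mathrm{eswap}(J)}\PNC(I,J'). \]
\end{thm}

\begin{cor} \label{cor:even}
Assume \textup{(B1)}, fix $I$, and partition $E:=\{2,4,\ldots,2k-2\}$ as $K\sqcup K'$. Then $\tau$ maps the union of the sets $\PNC(I,J)$ with $J\cap E=K$ onto the union of those with $J\cap E=K'$. Hence
\[ \sum_{J\cap E=K}\wt(I,J)=\sum_{J\cap E=K'}\wt(I,J). \]
\end{cor}

\begin{cor} \label{cor:three}
Assume \textup{(B1)} and \textup{(B2)}, and let $(I,J)$ be a pattern with $J\subseteq[2,2k-2]$. Put $J':=[2,2k-1]\setminus J$ and $J'':=[1,2k-2]\setminus J$. Then $\tau$ maps $\PNC(I,J)$ onto $\PNC(I,J')\cup\PNC(I,J'')$. Hence
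\[ \wt(I,J)=\wt(I,J')+\wt(I,J''). \]
\end{cor}

\begin{remark}
The two lemmas below are standard, and we prove them for completeness. The strands form the Temperley--Lieb diagram of~\cite{rs} and are the alternating paths of~\cite[\S2]{dkk}. Lemma~\ref{lem:planar} rests on a familiar property of planar $st$-graphs, that the edges entering a vertex are consecutive~\cite{tt}. Claims~\ref{claim:one} and~\ref{claim:end} are bijective counterparts of a known principle: if a product of complementary minors of a totally nonnegative matrix vanishes, then so does each Temperley--Lieb immanant in its expansion (see~\cite{rs,angarone}).
\end{remark}

We first separate the terminals. Enlarge the disc, and in the added annulus draw a pendant edge of weight $1$ into each $s_i$ and out of each $t_j$. The outer ends of these edges become the new terminals, in the same clockwise order. This does not affect the sets $\PNC(I,J)$, their weights, or conditions (B1) and (B2). From now on, therefore, the terminals are distinct, they have degree one, and they are the only points of $G$ on the boundary.

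Fix $(R,B)\in\PNC(I,J)$. Its \emph{overlay} $H$ is the union of the red and blue paths, where an edge used by both colors is drawn as two parallel edges. A nonterminal vertex of $H$ lies either on one path, or on one path of each color. In the second case we call it \emph{double}.

Cut each double vertex into two vertices, one keeping the two incoming edges and the other keeping the two outgoing edges. In the resulting graph $H^*$ the terminals have degree one and all other vertices have degree two. So, ignoring directions, the components of $H^*$ are cycles and paths between terminals. We call these paths \emph{strands}. A \emph{sink strand} joins two sinks, and a \emph{through strand} joins a source to a sink. The strands depend only on $H$ and not on its coloring. To \emph{flip} a strand is to exchange red and blue on its edges and on its two terminals.

\begin{lemma} \label{lem:flip}
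\begin{enumerate}
\item[\textup{(a)}] The two ends of a through strand have the same color. The two ends of a sink strand have different colors.
\item[\textup{(b)}] After any set of strands is flipped, the edges of each color form noncrossing paths that join the sources of that color to the sinks of that color, in order.
\end{enumerate}
\end{lemma}

\begin{proof}
The coloring obeys the following rule at each nonterminal vertex of $H^*$: \emph{the two edges have the same color if one enters and the other leaves, and different colors otherwise.} So as we walk along a strand, the color changes exactly when we switch between moving with and against the edge directions. Starting from a sink, we switch an even number of times if we reach a source, and an odd number of times if we reach a sink. This proves (a).

Flipping a strand preserves the rule. By the rule, each color that is present at a nonterminal vertex of $H$ has exactly one incoming and one outgoing edge there. Since $G$ is acyclic, each color class consists of noncrossing paths from sources to sinks. They join these in order, because disjoint curves in a disc cannot have ends that alternate around the boundary.
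\end{proof}

\begin{lemma} \label{lem:planar}
The strands can be drawn as disjoint curves in the disc without moving the terminals.
\end{lemma}

\begin{proof}
It suffices to show that the two edges entering a double vertex $v$ are neighbors in the cyclic order around $v$, since then $v$ can be pulled apart locally. Follow the two paths backward from $v$ until they meet again. If they never do, follow them to their sources and join these along the boundary arc containing the sources. This gives a simple closed curve $C$ through both incoming edges. Going forward from $v$ gives in the same way a simple closed curve $C'$ through both outgoing edges. Since $G$ is acyclic and the source and sink arcs are disjoint, $C\cap C'=\{v\}$. Thus $C'\setminus\{v\}$ lies on one side of $C$, and so do both outgoing edges.
\end{proof}

\begin{framed}
\begin{center}
{\bf Definition of $\tau$}\\[2pt]
$\tau(R,B)$ is obtained from $(R,B)$ by flipping every sink strand.
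\end{center}
\end{framed}

\begin{example} \label{ex:small}
Figure~\ref{fig:small} has $k=2$ and $I=J=\{2\}$. One strand joins $s_1$ to $s_2$, a through strand joins $s_3$ to $t_1$, and a sink strand joins $t_2$ to $t_3$. Flipping the last of these gives $J'=\{3\}$, an end swap with pivot $1$.
\end{example}

\begin{figure}[ht]
\begin{center}
\begin{tikzpicture}[scale=0.8]
\foreach \x in {0,4.5,9}{
  \foreach \n in {1,2,3}{
    \node[above] at ({\x+\n-1},3) {$s_{\n}$};
    \node[below] at ({\x+\n-1},0) {$t_{\n}$};
  }
}
\draw[blue,very thick] (0,3)--(0.5,2)--(0,0) (2,3)--(1.5,1)--(2,0);
\draw[red,very thick,dashed] (1,3)--(0.5,2)--(1.5,1)--(1,0);
\begin{scope}[xshift=4.5cm]
\draw[blue,very thick] (0,3)--(0.5,2.2) (0.5,1.8)--(0,0) (2,3)--(1.5,1.2) (1.5,0.8)--(2,0);
\draw[red,very thick,dashed] (1,3)--(0.5,2.2) (0.5,1.8)--(1.5,1.2) (1.5,0.8)--(1,0);
\end{scope}
\begin{scope}[xshift=9cm]
\draw[blue,very thick] (0,3)--(0.5,2)--(0,0) (2,3)--(1.5,1)--(1,0);
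\draw[red,very thick,dashed] (1,3)--(0.5,2)--(1.5,1)--(2,0);
\end{scope}
\end{tikzpicture}
\end{center}
\caption{A pair $(R,B)$, its strands, and $\tau(R,B)$. Edges point downward and red is dashed.} \label{fig:small}
\end{figure}

For the three claims that follow, assume (B1).

\begin{claim} \label{claim:one}
There is exactly one through strand, and its ends are blue.
\end{claim}

\begin{proof}
Flipping a through strand with red ends would give $k+1$ noncrossing blue paths by Lemma~\ref{lem:flip}(b), contrary to (B1). So every through strand has blue ends. Each of the $k-1$ red sinks is therefore joined to a blue sink by a sink strand. Exactly one of the $k$ blue sinks is left over.
\end{proof}

Let $t_{j^*}$ be the sink on the through strand, and put $J':=\overline{J}\setminus\{j^*\}$. This is a swap of $J$ with pivot $j^*$.

\begin{claim} \label{claim:balanced}
No sink strand joins $t_a$ to $t_b$ with $a<j^*<b$. Consequently $J'$ is a balanced swap of $J$.
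\end{claim}

\begin{proof}
The through strand separates $t_a$ from $t_b$ in the disc, so the first statement follows from Lemma~\ref{lem:planar}. The sinks $t_1,\ldots,t_{j^*-1}$ are thus joined in pairs among themselves, and each pair has one index in $J$ and one in $J'$.
\end{proof}

\begin{claim} \label{claim:end}
If \textup{(B2)} holds, then $j^*\in\{1,2k-1\}$.
\end{claim}

\begin{proof}
Otherwise $t_1$ and $t_{2k-1}$ lie on two different sink strands, by Claim~\ref{claim:balanced}. Flip these as needed to make both $t_1$ and $t_{2k-1}$ red. No source changes color, so there are still $k$ noncrossing blue paths. They all end in $\{t_2,\ldots,t_{2k-2}\}$, contrary to (B2).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Claim~\ref{claim:one}, flipping all sink strands changes the color of every sink except $t_{j^*}$, and of no source. So $\tau(R,B)\in\PNC(I,J')$ by Lemma~\ref{lem:flip}(b). The pairs $(R,B)$ and $\tau(R,B)$ have the same uncolored overlay. They therefore have the same weight and the same sink strands, and so $\tau$ is a weight-preserving involution. Claims~\ref{claim:balanced} and~\ref{claim:end} give the two inclusions.
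\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:even}]
A balanced swap has $j^*-1=2|J\cap[j^*]|$, so its pivot is odd and $J'\cap E=E\setminus J$. Thus the involution $\tau$ maps each of the two unions into the other.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:three}]
The end swaps of $J$ are $J'$ and $J''$. Each of $J'$ and $J''$ contains $1$ or $2k-1$, so its only end swap is $J$. Again $\tau$ maps each side into the other.
\end{proof}

\begin{remark} \label{rem:repeat}
If terminals coincide in the original network, one pair $(R,B)$ may belong to several patterns. The corresponding overlays differ only in the indices given to pendant edges at a repeated terminal. The definition of $\tau$ ignores these indices, so the new paths do not depend on the pattern. Neither does their order, since their start points are unchanged. Theorem~\ref{thm:main} therefore also holds when $\PNC(G)$ is read as an ordinary union.
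\end{remark}

\section{The octahedron recurrence for birational RSK} \label{sec:octa}

We close with the application that motivated~\cite{fht}. The involution $\tau$ preserves the overlay, so Corollary~\ref{cor:three} remains true when the weights are placed on vertices instead of edges.

Let $(x_{ij})$ be a matrix with positive entries, viewed as a grid with edges directed down and to the right. Give the vertex $(i,j)$ weight $x_{ij}$. For $0\leq k\leq\min(i,j)$, let $\overline{y}_{i,j,k}$ be the total weight of the noncrossing $k$-tuples of paths from $(1,1),\ldots,(1,k)$ to $(i,j-k+1),\ldots,(i,j)$. In particular $\overline{y}_{i,j,0}=1$. Put $\rect(i,j):=\prod_{a\leq i,\,b\leq j}x_{ab}$ and $\widetilde{y}_{i,j,k}:=\overline{y}_{i,j,k}/\rect(i,j)$.

\begin{thm}[\cite{dk}; see also {\cite[Theorem~5.2]{fht}}] \label{thm:octa}
For $1\leq k<\min(i,j)$,
\[ \widetilde{y}_{i,j,k}\,\widetilde{y}_{i-1,j-1,k-1}=\widetilde{y}_{i-1,j,k-1}\,\widetilde{y}_{i,j-1,k}+\widetilde{y}_{i,j-1,k-1}\,\widetilde{y}_{i-1,j,k}. \]
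\end{thm}

\begin{proof}
Since $\rect(i,j)\,\rect(i-1,j-1)=x_{ij}\,\rect(i-1,j)\,\rect(i,j-1)$, we must show that
\begin{equation} \label{eq:octa}
\overline{y}_{i,j,k}\,\overline{y}_{i-1,j-1,k-1}=x_{ij}\left(\overline{y}_{i-1,j,k-1}\,\overline{y}_{i,j-1,k}+\overline{y}_{i,j-1,k-1}\,\overline{y}_{i-1,j,k}\right).
\end{equation}
For $k=1$ this sorts the paths to $(i,j)$ by their last step. Let $k\geq2$ and $c:=j-k+1$. Let $G$ be the part of the grid on $([i-1]\times[j])\cup(\{i\}\times[c])$, with terminals
\begin{gather*}
s_{2a-1}=s_{2a}=(1,a),\qquad s_{2k-1}=(1,k),\\
t_1=(i,c),\qquad t_{2a}=(i-1,c+a-1),\qquad t_{2a+1}=(i-1,c+a)
\end{gather*}
for $a\in[k-1]$. The sources occupy only $k$ vertices and $t_2,\ldots,t_{2k-2}$ occupy only $k-1$, so (B1) and (B2) hold. Take $I=J=\{2,4,\ldots,2k-2\}$ in Corollary~\ref{cor:three}, and put $P:=\prod_{c<b<j}x_{ib}$. The total weights of the red and blue tuples are as follows.
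\[
\begin{array}{l|cc}
\text{red sinks} & \text{red} & \text{blue}\\ \hline
J=\{2,4,\ldots,2k-2\} & \overline{y}_{i-1,j-1,k-1} & \overline{y}_{i,j,k}/(Px_{ij})\\
J'=\{3,5,\ldots,2k-1\} & \overline{y}_{i-1,j,k-1} & \overline{y}_{i,j-1,k}/P\\
J''=\{1,3,\ldots,2k-3\} & \overline{y}_{i,j-1,k-1}/P & \overline{y}_{i-1,j,k}
\end{array}
\]
The three entries with first index $i-1$ hold by definition. For the others, consider a noncrossing tuple ending at consecutive vertices of row $i$. Every path except the leftmost ends with a downward step, and we delete these forced steps. In the case of $\overline{y}_{i,j-1,k}$ we also extend the leftmost path from $(i,c-1)$ to $t_1$; this is the only way to reach $t_1$ while avoiding $t_2$. These operations are bijections onto the required tuples in $G$, and they divide the weight by the factors shown. Multiplying the identity of Corollary~\ref{cor:three} by $Px_{ij}$ gives~\eqref{eq:octa}.
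\end{proof}

\begin{thebibliography}{99}

\bibitem{angarone} R.~Angarone, Cylindrical networks and total nonnegativity, arXiv:2312.09385.

\bibitem{cn} D.~A.~Cardon and P.~P.~Nielsen, Nonnegative minors of minor matrices, arXiv:1101.1458.

\bibitem{dkk} V.~I.~Danilov, A.~V.~Karzanov, and G.~A.~Koshevoy, Planar flows and quadratic relations over semirings, \emph{J. Algebraic Combin.} 36 (2012); arXiv:1102.2578.

\bibitem{dk} V.~I.~Danilov and G.~A.~Koshevoy, The octahedron recurrence and RSK-correspondence, arXiv:math/0703414.

\bibitem{fht} M.~Farber, S.~Hopkins, and W.~Trongsiriwat, Interlacing networks: birational RSK, the octahedron recurrence, and Schur function identities, \emph{J. Combin. Theory Ser. A} 133 (2015); arXiv:1407.6077.

\bibitem{fk} M.~Fulmek and M.~Kleber, Bijective proofs for Schur function identities which imply Dodgson's condensation formula and Pl\"ucker relations, \emph{Electron. J. Combin.} 8 (2001); arXiv:math/0004113.

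\bibitem{goulden} I.~P.~Goulden, Quadratic forms of skew Schur functions, \emph{European J. Combin.} 9 (1988).

\bibitem{greene} C.~Greene, An extension of Schensted's theorem, \emph{Adv. Math.} 14 (1974).

\bibitem{kirillov} A.~N.~Kirillov, Introduction to tropical combinatorics, in \emph{Physics and Combinatorics 2000}, World Scientific, 2001.

\bibitem{mr} G.~Musiker and T.~Roby, Paths to understanding birational rowmotion on products of two chains, \emph{Algebr. Comb.} 2 (2019); arXiv:1801.03877.

\bibitem{noumi} M.~Noumi and Y.~Yamada, Tropical Robinson--Schensted--Knuth correspondence and birational Weyl group actions, \emph{Adv. Stud. Pure Math.} 40 (2004).

\bibitem{rs} B.~Rhoades and M.~Skandera, Temperley--Lieb immanants, \emph{Ann. Comb.} 9 (2005).

\bibitem{tt} R.~Tamassia and I.~G.~Tollis, A unified approach to visibility representations of planar graphs, \emph{Discrete Comput. Geom.} 1 (1986).

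\end{thebibliography}

\end{document}
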